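\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\HZ}{{\cal H}_{\mathbb Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Relaxation after a Critical Quench]{Relaxation after a Critical Quench in One Dimension: general initial states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study global quenches in a unitary 1+1-dimensional conformal field theory (CFT) with discrete spectrum, rational or not, and strengthen the convergence results of Cardy (2016): (a) for Calabrese--Cardy states, the trace distance between the reduced density matrix and the thermal one is bounded at all times by an annulus partition function, and the resulting exponential rate is exact; (b) for \emph{every} translation-invariant state of finite energy density, bounded local observables of non-integer conformal weight relax to zero. If all operators of integer weight are made from conserved currents, and the state clusters, the reduced density matrix of any interval converges in trace norm to an explicit generalized Gibbs ensemble (GGE); (c) in such a CFT, every eigenstate of bounded energy density on a large ring is locally determined by its conserved currents. An example shows that the condition on the weights cannot be dropped.
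\end{abstract}

\maketitle

\section{Introduction}

An infinite quantum system which evolves unitarily may still relax locally, in the sense that the reduced density matrix $\rho_\ell(t)$ of an interval of length $\ell$ has a limit as $t\to\infty$. This paper concerns evolution with the hamiltonian $H$ of a 1+1-dimensional CFT. We set the speed of propagation to one.

Calabrese and Cardy \cite{CC} (CC) computed correlation functions for the initial states $e^{-\beta H/4}|B\ra$, where $|B\ra$ is a conformal boundary state, and found that they become thermal. The later results closest to ours are these:
\begin{itemize}
\item Cardy \cite{Cardy} showed that, for CC states, the normalized Hilbert--Schmidt overlap of $\rho_\ell(t)$ with its thermal counterpart tends exponentially to one for $t>\ell/2$. He also argued that small deformations of these states lead to a non-Abelian GGE, which may contain parafermionic charges;
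\item Mandal, Sinha and Sorokhaibam \cite{MSS} found the GGE and the relaxation rates for deformations by commuting local charges, perturbatively in the chemical potentials;
\item Sotiriadis \cite{Sot} showed that a free massless boson retains the non-gaussian correlations of its initial state;
\item thermal states, and the steady states made by joining two of them, have been treated rigorously \cite{CLTW,HL};
\item Lashkari, Dymarsky and Liu \cite{LDL} showed that the reduced density matrix of a heavy primary state is approximated by its Virasoro identity block, \emph{assuming} eigenstate thermalization. Dymarsky and Pavlenko \cite{DP} pose the required vanishing of non-vacuum one-point functions as an open problem, and recent work is still confined to the vacuum family \cite{WWZ}.
\end{itemize}

Three questions remain:
\begin{enumerate}
\item the overlap is dominated by the largest eigenvalues of $\rho_\ell$, which carry little probability, so it does not directly control expectation values. Does convergence hold in trace norm, and at what rate?
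\item what happens if the initial state is not close to a CC state, or if the CFT is not solvable?
\item can the corresponding statement for eigenstates be proved rather than assumed?
\end{enumerate}

We write $\omega_t$ for the state at time $t$, and $\|\omega-\omega'\|_O$ for the supremum of $|\omega(A)-\omega'(A)|$ over observables with $\|A\|\leq1$ in the causal diamond $O$ of the interval. This is the continuum form of $\|\rho_\ell-\rho_\ell'\|_1$.

The answer to (i) is that, for a CC state and all $\ell$ and $t$,
\begin{equation}\label{annulus}
\fl\|\omega_t-\omega_\beta\|_O\leq\big(Z(q)-1\big)^{1/2},\qquad q=\tanh\frac\theta2,\qquad\sinh\theta=\frac{\sinh(\pi\ell/\beta)}{\cosh(2\pi t/\beta)}\,.
\end{equation}
Here $\omega_\beta$ is the thermal state and $Z(q)=\la B|q^{2(L_0+\overline L_0)}|B\ra$, with $\la B|\Omega\ra=1$ and $\Omega$ the vacuum. If $\delta$ is the lowest non-zero scaling dimension occurring in $|B\ra$, it follows that
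\begin{equation}\label{rate}
\|\omega_t-\omega_\beta\|_O\leq\big(Z(1/2)-1\big)^{1/2}\,e^{-2\pi\delta(t-\ell/2)/\beta}\qquad(t\geq\ell/2)\,,
\end{equation}
and this exponent cannot be improved.

Our main result answers (ii). Let $\HZ$ be the span of the states of radial quantization with integer $\overline L_0$, or equivalently integer $L_0$. For \emph{any} translation-invariant initial state $\omega$ of finite energy density, and any bounded local observable $A$,
\begin{equation}\label{decay}
A\Omega\perp\HZ\quad\Longrightarrow\quad\lim_{t\to\infty}\omega_t(A)=0\,.
\end{equation}
No time average is taken. Now suppose that the CFT satisfies the condition
\begin{quote}
(G) the identity is the only primary of the maximal chiral algebra whose conformal weights are integers,
\end{quote}
and that $\omega$ clusters in space, at any rate. Then for every interval
\begin{equation}\label{GGE}
\lim_{t\to\infty}\|\omega_t-\omega_{GGE}\|_O=0\,,\qquad\omega_{GGE}=(\omega_+\otimes\omega_-)\circ E\,.
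\end{equation}
Here $\omega_\pm$ are the restrictions of the initial state to the left- and right-moving conserved currents, and $E$ projects an observable onto the identity family of the chiral algebra.

For (iii), let $\omega^L$ be a joint eigenstate of energy and momentum on a ring of length $L$, with energy density below a fixed bound. Under (G),
\begin{equation}\label{ETH}
\lim_{L\to\infty}\|\omega^L-\omega^L\circ E\|_O=0\,,
\end{equation}
uniformly over all such eigenstates.

The mechanism behind (\ref{decay}) is spin and statistics. Whatever survives of a local observable at late times is a right-moving operator, and such operators commute at separated points. They should therefore have integer weight. The difficulty is that the spin-statistics theorem needs a vacuum, and the quench state is far from one. We recover a vacuum by a short-distance limit, and then show that nothing is lost in taking it.

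The layout is as follows. Sec.~\ref{sec2} fixes the framework and derives (\ref{annulus}) and (\ref{rate}). Sec.~\ref{sec3} proves (\ref{decay}) and (\ref{GGE}) and gives examples. Sec.~\ref{sec4} treats eigenstates, and Sec.~\ref{sec5} discusses what is left open.

\section{Approach to the thermal state.}\label{sec2}
\subsection{Local observables.}\label{frame}
Let $u=x+t$ and $v=x-t$. A diamond is a product $O=I\times J$ of bounded open intervals in $u$ and $v$. By a CFT we mean a local conformal net \cite{KL} in which $L_0+\overline L_0$ has discrete spectrum with finite multiplicities. We use the following standard properties.

(P1) Each diamond has a von Neumann algebra $\cB(O)$, increasing with $O$, on the Hilbert space $\cH$ of radial quantization. The algebras $\cB(I\times J)$ and $\cB(I'\times J')$ commute if $I<I'$ and $J<J'$. The M\"obius groups of $u$ and $v$ act covariantly with positive energy and fix $\Omega$, which is cyclic and separating for each $\cB(O)$. We write $\omega_0$ for the vacuum state.

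(P2) Diffeomorphisms $\gamma$ of either compactified light ray are implemented by unitaries $U(\gamma)$. Their action on $\cB(I\times J)$ depends only on the restriction of $\gamma$ to $I$, or to $J$. The flow of a vector field $\xi$ is generated by the smeared stress tensor $T(\xi)$ or $\overline T(\xi)$. This is essentially self-adjoint on smooth vectors, transforms by the Schwarzian law, and is bounded below when $\xi\geq0$ \cite{FH}.

(P3) The closure of $A\Omega\mapsto A^*\Omega$, $A\in\cB(O)$, has polar decomposition $\Theta\Delta^{1/2}$. The group $\Delta^{it}$ is the M\"obius flow preserving $O$, and $\Theta$ implements the corresponding reflection \cite{BGL}. This also holds when $J$ is a half-line.

(P4) The conserved currents form the algebras
$$
\cA_+(I)=\bigcap_J\cB(I\times J)\,,\qquad\cA_-(J)=\bigcap_I\cB(I\times J)\,,
$$
which generate a tensor product $\cA(O)$. Transformations of $v$ act trivially on $\cA_+$, and $U(\gamma)\in\cA_-(J)$ if $\gamma$ acts on $v$ with support in $J$; likewise with $u$ and $v$ exchanged. There are normal, vacuum-preserving conditional expectations $E_+:\cB(O)\to\cA_+(I)$ and $E:\cB(O)\to\cA(O)$, compatible with inclusions of diamonds. One has $E(A)\Omega=QA\Omega$, where $Q$ projects onto the closure of $\cA(O)\Omega$. If $A_{\epsilon,x}$ is the image of $A$ under $v\mapsto x+\epsilon v$, then $A_{\epsilon,x}\to E_+(A)$ $\sigma$-weakly as $\epsilon\to0$ \cite{Rehren,Tan}.

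In this notation (G) reads $\HZ=Q\cH$.

A state of the infinite line is a compatible family of normal states on the $\cB(O)$. It has finite energy density if the expectations of $T(\xi)$ and $\overline T(\xi)$ are finite for all smooth, compactly supported $\xi\geq0$. It clusters if $\omega(A(x)B)\to\omega(A)\omega(B)$ as the space translation $x$ tends to infinity.

\subsection{Trace distance.}
The map $(u,v)\mapsto(U,V)=(e^{2\pi u/\beta},e^{2\pi v/\beta})$ takes $\omega_\beta$ to the vacuum. It takes the CC state to the ground state on the half-space $U+V>0$ with boundary condition $B$; this is the real-time form of the map used in \cite{CC}.

Both states are invariant under the M\"obius group preserving the boundary. The image of the interval $(0,\ell)$ at time $t$ has one invariant under this group,
$$
\frac{(U_2-U_1)(V_2-V_1)}{(U_1+V_1)(U_2+V_2)}=\frac{\sinh^2(\pi\ell/\beta)}{\cosh^2(2\pi t/\beta)}=\sinh^2\theta\,.
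$$
We may therefore move it to the interval $(e^{-\theta},e^\theta)$ at time zero. The euclidean map $z\mapsto(z-1)/(z+1)$ then sends the half-plane to the unit disc and the interval to $(-q,q)$.

By the definition of a boundary state, a correlator in the disc is the overlap of $\la B|$ with the state created by the insertions in radial quantization. For an operator $A$ on the diameter $(-1,1)$ that state is $\Delta^{1/4}A\Omega$, since $\Delta^{1/4}$ is the euclidean rotation through a right angle about the ends of the interval. Shrinking the diameter to $(-q,q)$ and subtracting the vacuum expectation gives
\begin{equation}\label{Bq}
\omega_t(A)-\omega_\beta(A)=\la B_q,\Delta^{1/4}A\Omega\ra\,,\qquad B_q=q^{L_0+\overline L_0}|B\ra-\Omega\,.
\end{equation}
This is our only use of euclidean boundary CFT, and later sections do not depend on it.

Now $\|B_q\|^2=Z(q)-1$, and
$$
\|\Delta^{1/4}A\Omega\|^2=\la A\Omega,\Delta^{1/2}A\Omega\ra\leq\|A\Omega\|\,\|A^*\Omega\|\leq\|A\|^2\,.
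$$
The Schwarz inequality gives (\ref{annulus}). For (\ref{rate}), use $2q\leq\sinh\theta\leq e^{-2\pi(t-\ell/2)/\beta}$, together with $Z(q)-1\leq(2q)^{2\delta}\big(Z(1/2)-1\big)$ for $q\leq1/2$.

To see that the rate is exact, write $B_q=q^\delta B'+o(q^\delta)$ in norm, with $B'\neq0$. The vectors $\Delta^{1/4}A\Omega$ are dense, so
$$
\|\omega_t-\omega_\beta\|_O=\big(\kappa+o(1)\big)q^\delta,\qquad\kappa=\sup_{\|A\|\leq1}|\la B',\Delta^{1/4}A\Omega\ra|>0\,.
$$
Also $2q\sim(1-e^{-2\pi\ell/\beta})\,e^{-2\pi(t-\ell/2)/\beta}$ as $t\to\infty$. Note that $\delta\leq4$, because $|B\ra$ always contains $T\overline T$.

The overlap is quadratic in the difference of the two states, so our rate agrees with the one found for it at small $\ell$ in \cite{MSS}. The use of $\Delta^{1/4}$ to bound functionals comes from modular nuclearity \cite{BDL}. An annulus also governs the second R\'enyi entropy near a boundary \cite{EIR}.

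\section{Quench from a general state and the GGE}\label{sec3}
Let $\omega$ be translation invariant with finite energy density, and let $\tau_s$ be the translation $u\mapsto u+s$. Time evolution by $t$ followed by space translation by $t$ equals $\tau_{2t}$, so $\omega_t=\omega\circ\tau_{2t}$. The expectations of $T(\xi)$ and $\overline T(\xi)$ in $\omega\circ\tau_s$ do not depend on $s$. We write
$$
\cN(O)=\{A\in\cB(O):A\Omega\perp\HZ\}\,.
$$
This family is M\"obius covariant, since $e^{2\pi i\overline L_0}$ commutes with both M\"obius groups.

\subsection{Local compactness.}\label{compact}
We first show that a local energy bound prevents states from escaping:
\begin{quote}
\emph{Suppose that, for each smooth compactly supported $\xi\geq0$, the expectations of $T(\xi)$ and $\overline T(\xi)$ are uniformly bounded over a family of states. Then the restrictions of the family to any $\cB(O)$ are relatively compact in norm.}
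\end{quote}
We do this by bounding the conformal energy of the canonical purification.

Put $M=\cB(O)$, and let $\cP$ be the closure of $\{\Delta^{1/4}A\Omega:A\in M,\ A\geq0\}$. We recall from \cite[Ch.~IX]{Tak} that this cone is self-dual, spans $\cH$, and is fixed pointwise by $\Theta$. Each normal state $\varphi$ of $M$ is induced by a unique vector $\Xi\in\cP$, and $\varphi\leftrightarrow\Xi$ is norm continuous in both directions. Define right multiplication by $\Xi a=\Theta a^*\Theta\,\Xi$. Then $a^*\cP a\subset\cP$, and any vector inducing $\varphi$ has the form $\chi=\Xi a$ with $a\in M$ a partial isometry.

Let $P\geq0$ be one of the four parabolic M\"obius generators which fix an endpoint of $I$ or $J$. For one sign of $s$, conjugation by $e^{isP}$ maps $M$ into itself. The relation $\Delta^{it}P\Delta^{-it}=e^{\mp2\pi t}P$, continued to $it=1/4$, gives the familiar identity \cite{BDL}
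$$
e^{-|s|P}\Delta^{1/4}A\Omega=\Delta^{1/4}\,e^{isP}Ae^{-isP}\,\Omega\qquad(A\in M)\,.
$$
Hence $G=e^{-|s|P}$ preserves $\cP$ and commutes with $\Theta$. Acting entrywise, it also preserves the corresponding cone of $2\times2$ matrices over $M$. That cone contains
$$
N_\pm=\left(\begin{array}{cc}\Xi&\pm\Xi a\\ \pm a^*\Xi&a^*\Xi a\end{array}\right)
=\left(\begin{array}{cc}1&0\\ \pm a^*&0\end{array}\right)\left(\begin{array}{cc}\Xi&0\\ 0&0\end{array}\right)\left(\begin{array}{cc}1&\pm a\\ 0&0\end{array}\right).
$$
Self-duality gives $\la N_-,GN_+\ra\geq0$. Since $a^*\Xi=\Theta\chi$ and $\|a^*\Xi a\|\leq1$, this implies $\la\Xi,G\Xi\ra+1\geq2\la\chi,G\chi\ra$. Letting $s\to0$, we find for every purification $\chi$ of $\varphi$
\begin{equation}\label{BD}
\la\Xi,P\,\Xi\ra\leq2\la\chi,P\chi\ra\,.
\end{equation}
This is a Beurling--Deny inequality of the kind known for non-commutative Dirichlet forms \cite{DL}. Minimizing null energy over purifications is also the idea of \cite{CF}.

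Next we make the right-hand side local, by a variant of the argument of Fewster and Hollands \cite{FH}. Suppose $P$ acts on $u$. Choose a M\"obius coordinate $y$ in which $P=T(1)$ and $I$ is a half-line, say $y>0$; the other cases are identical. The point $u=\infty$ lies at some $y_*<0$.

Take $\chi$ smooth, so that its energy density is a smooth function of $y$ which is $O(y^{-4})$. Let $w>0$ be smooth, equal to $1$ outside a compact subset of $y<0$, and such that $\int(w^{-2}-1)dy=0$. There is then a diffeomorphism $\gamma$ with $\gamma'=w^{-2}$, supported away from $I$. The vector $U(\gamma)\chi$ induces the same state on $M$ as $\chi$. Applying (\ref{BD}) to it and using the Schwarzian law,
\begin{equation}\label{w}
\la\Xi,P\,\Xi\ra\leq2\la\chi,T(w^2)\chi\ra+\frac c{6\pi}\int w'^2dy\,.
\end{equation}

Fix a smooth $w_0$ with $0\leq w_0\leq1$, which vanishes near $y_*$ and equals $1$ outside a compact subset of $y<0$. Fix also a non-zero bump $k\geq0$ supported in $(-2,-1)$, and put
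$$
w=w_0+\epsilon(1-w_0)+k(y/R)\,.
$$
For small $\epsilon$ the constraint on $w$ is met by choosing $R$ such that
$$
\int\left[\big(w_0+\epsilon(1-w_0)\big)^{-2}-1\right]dy=R\int\left[1-(1+k)^{-2}\right]dy\,.
$$
Thus $R\to\infty$ as $\epsilon\to0$. The bump contributes $O(1/R)$ to (\ref{w}), so in the limit (\ref{w}) holds with $w=w_0$. The vector field $\zeta=w_0^2\,\partial_y$ is non-negative and has compact support in $u$. We have shown that
\begin{equation}\label{local}
\la\Xi,P\,\Xi\ra\leq2\varphi\big(T(\zeta)\big)+{\rm const.}\,,
\end{equation}
where $\zeta$ and the constant depend only on $O$ and $P$.

For a general state with $\varphi(T(\zeta))<\infty$, represent it by a vector on a diamond containing $O$ and the support of $\zeta$. Approximate this vector by smooth ones in the form norm of $T(\zeta)$. The corresponding $\Xi$ converge and the left-hand side of (\ref{local}) is lower semicontinuous, so (\ref{local}) persists.

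Finally, a positive combination of the four generators $P$ is M\"obius conjugate to $L_0+\overline L_0$. It is essentially self-adjoint on smooth vectors, so it coincides with the form sum. By (\ref{local}) its expectation in $\Xi$ is uniformly bounded over the family. Its resolvent is compact, so the vectors $\Xi$ lie in a compact set, and hence so do the states.

\subsection{Observables at null infinity.}\label{infinity}
Let ${\rm Lim}$ be the limit along any ultrafilter tending to $s=+\infty$. By Sec.~\ref{compact},
$$
\phi={\rm Lim}\ \omega\circ\tau_s
$$
exists in norm on each $\cB(O)$ and is normal there. To prove (\ref{decay}) it suffices to show that every such $\phi$ vanishes on $\cN(I\times J)$. We fix $I$ from now on.

Let $\pi$ be the GNS representation of $\omega$, with cyclic vector $\psi$. It is normal on each $\cB(O)$. Define the weak operator limit
$$
X(A)={\rm Lim}\ \pi(\tau_sA)\,.
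$$
Such limits go back to Buchholz \cite{Buch}. Tanimoto \cite{Tan} showed that in the vacuum representation they are the conditional expectations onto the chiral algebras. Here $\pi$ need not contain a vacuum, so that result does not apply.

The map $X$ is unital and completely positive, so $X(A)^*X(A)\leq X(A^*A)$. Also $\la\psi,X(A)\psi\ra=\phi(A)$. Let $\cC(J)$ be the von Neumann algebra generated by $X(\cB(I\times J))$. These algebras have two properties.

First, they are \emph{local}: $\cC(J_1)$ and $\cC(J_2)$ commute if $J_1<J_2$. Indeed, take $A_i\in\cB(I\times J_i)$. For fixed $s$, the operator $\tau_sA_1$ is spacelike to $\tau_{s'}A_2$ once $s'$ is large. So $\pi(\tau_sA_1)$ commutes with $X(A_2)$, and we may then take the limit in $s$.

Second, they are \emph{covariant}. For a compactly supported diffeomorphism $\gamma$ of $v$, put $V(\gamma)=\pi(U(\gamma))$. Since $\tau_s$ fixes $U(\gamma)$,
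$$
V(\gamma)X(A)V(\gamma)^*=X\big(U(\gamma)AU(\gamma)^*\big)\,.
$$
The action on $\cC(J)$ thus depends only on $\gamma|_J$. In particular the image $Y_{\epsilon,x}$ of $Y\in\cC(J)$ under $v\mapsto x+\epsilon v$ is well defined. Locally in $(\epsilon,x)$ it is implemented by a strongly continuous family of unitaries.

\subsection{The short-distance limit.}\label{short}
We now show that $\psi$ has a short-distance limit on $\cC(J)$, with convergence in norm. Write $Y_\epsilon(f)=\int f(x)Y_{\epsilon,x}\,dx$. Choose a compactly supported $\xi\geq0$ equal to $1$ on $[-4,4]$, and let $P=\pi(\overline T(\xi))+{\rm const.}\geq0$.

Take $Y=Y^*\in\cC((-1,1))$ with $\|Y\|\leq1$, and $\epsilon<1/2$. For smooth probability densities $f,\tilde f$ supported in $(-2,2)$ and any unit vector $\chi$, we claim that
\begin{equation}\label{Bloch}
|\la\chi,Y_\epsilon(f-\tilde f)\chi\ra|^2\leq32\,\epsilon\,\la\chi,P\chi\ra\,.
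\end{equation}
The proof is the variational argument behind Bloch's theorem on persistent currents. Write $f-\tilde f=g'$, with $g$ supported in $(-2,2)$ and $|g|\leq1$, and put $F=Y_\epsilon(g)$. Since $P$ generates translations in this region, $i[P,F]=\pm Y_\epsilon(g')$ is bounded. By locality, $Y_{\epsilon,x}$ and $Y_{\epsilon,x'}$ commute for $|x-x'|\geq2\epsilon$. Therefore
$$
\|[F,Y_\epsilon(g')]\|\leq8\epsilon\,\|g\|_\infty\|g'\|_1\leq16\epsilon\,.
$$
When $\la\chi,P\chi\ra$ is finite, the function $p(\lambda)=\la e^{i\lambda F}\chi,Pe^{i\lambda F}\chi\ra$ is thus non-negative with $|p''|\leq16\epsilon$. Hence $p'(0)^2\leq32\epsilon\,p(0)$, which is (\ref{Bloch}).

So a small operator cannot distinguish one position from another. A diffeomorphism converts this into a statement about scales. Take densities $f_1$ supported in $(-2,-1)$ and $f_2$ supported in $(1,2)$, and let $f_3(x)=2f_2(2x)$. Choose a compactly supported $\gamma$ which is the identity on $[-3,-1/2]$ and is $v\mapsto v/2$ on $[1/2,3]$. With $V=V(\gamma)$,
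$$
VY_\epsilon(f_1)V^*=Y_\epsilon(f_1)\,,\qquad VY_\epsilon(f_2)V^*=Y_{\epsilon/2}(f_3)\,.
$$
By the Schwarzian law and the finite energy density of $\omega$, both $\psi$ and $V^*\psi$ have finite expectation of $P$. Put $m(\epsilon)=\la\psi,Y_\epsilon(f_1)\psi\ra$. Apply (\ref{Bloch}) to $V^*\psi$ with $(f_1,f_2)$, and to $\psi$ with $(f_3,f_1)$ at scale $\epsilon/2$. The result is
$$
|m(\epsilon)-m(\epsilon/2)|\leq K\epsilon^{1/2}\,,
$$
with $K$ independent of $Y$.

Now define normal states on each $\cC(J)$ by
$$
\sigma_\epsilon(Y)=\frac1{\ln2}\int_{\epsilon/2}^\epsilon\la\psi,Y_r(f_1)\psi\ra\,\frac{dr}r\,.
$$
For $Y$ as above, $\epsilon\,\partial_\epsilon\sigma_\epsilon(Y)=\big(m(\epsilon)-m(\epsilon/2)\big)/\ln2$. Hence $\sigma_\epsilon$ converges in norm on $\cC((-1,1))$ as $\epsilon\to0$. Since $\sigma_\epsilon(Y_{\lambda,0})=\sigma_{\lambda\epsilon}(Y)$, it converges in norm on every $\cC(J)$. The limit $\sigma$ is therefore \emph{normal} on each $\cC(J)$ and \emph{dilation invariant}.

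Moreover $\la\psi,X(A)_{r,x}\psi\ra=\phi(A_{r,x})$. By (P4), the normality of $\phi$ and dominated convergence,
\begin{equation}\label{sigma}
\sigma\big(X(A)\big)=\phi\big(E_+(A)\big)\,.
\end{equation}

\subsection{Spin and statistics.}\label{spin}
The next step is to prove that
\begin{equation}\label{null}
\sigma\big(X(A)^*X(A)\big)=0\qquad\mbox{for all }A\in\cN(I\times J)\,.
\end{equation}

We first compare $\phi$ with the vacuum on $\cA_+(I)$. Work in the vacuum representation of this algebra, and let $\Xi_n$ be the cone vector of $\omega_0+\phi/n$. This functional dominates $\omega_0$, so $A\Xi_n\mapsto A\Omega$ defines a contraction in the commutant. Its modular conjugate is a contraction $b_n\in\cA_+(I)$ with $b_n\Xi_n=\Omega$. Consequently
$$
\phi(b_n^*\,\cdot\,b_n)\leq n\,\omega_0\qquad\mbox{on }\cA_+(I)\,.
$$
As $n\to\infty$ we have $\Xi_n\to\Omega$, so $b_n\Omega\to\Omega$. Hence $b_n$ and $b_n^*$ tend strongly to $1$.

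Fix $n$ and put $X_n(A)=X(b_n^*Ab_n)$. Because $b_n$ is chiral, $X_n$ maps $\cB(I\times J)$ into $\cC(J)$ and commutes with dilations of $v$. By (\ref{sigma}),
$$
\sigma\big(X_n(A)^*X_n(A)\big)\leq\phi\big(b_n^*E_+(A^*A)b_n\big)\leq n\|A\Omega\|^2\,.
$$
There is therefore a bounded operator $C\geq0$ on $\cH$ such that
$$
\la A\Omega,CB\Omega\ra=\sigma\big(X_n(A)^*X_n(B)\big)
$$
for $A,B\in\bigcup_J\cB(I\times J)$. It commutes with dilations of $v$, since $\sigma$ is invariant under them.

Let $S_\pm$ be the closures of $A\Omega\mapsto A^*\Omega$ for the regions $I\times{\mathbb R}_\pm$. Operators localized in bounded subintervals of ${\mathbb R}_\pm$ give cores for them. For such operators $A$ and $B$ on opposite half-lines, locality of $\cC$ says that $X_n(A)$ and $X_n(B)$ commute. Taking the expectation in $\sigma$ and passing to closures,
\begin{equation}\label{exchange}
\la S_+\eta_+,C\eta_-\ra=\la S_-\eta_-,C\eta_+\ra\qquad\big(\eta_\pm\in{\rm Dom}\,S_\pm\big)\,.
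\end{equation}

We now use (P3), as in the conformal spin-statistics theorem \cite{GL}. It gives $S_+=\Theta\,a\,d$, where the positive operators $a$ and $d$ are the left- and right-moving factors of $\Delta^{1/2}$. The operator $d$ is a function of the generator of dilations of $v$, so it commutes with $C$. Conjugation by $\Theta$ inverts $a$ and $d$.

Let $R=e^{\pm i\pi\overline L_0}$ be the rotation taking ${\mathbb R}_+$ to ${\mathbb R}_-$. It commutes with $a$, inverts $d$, and satisfies $\Theta R^*=R\Theta$. So
$$
S_-=RS_+R^*=R^2\,\Theta\,a\,d^{-1}\,.
$$
The operator $R^2$ is diagonalizable and commutes with $a$ and $d$. Its eigenspace with eigenvalue $1$ is $\HZ$.

Take $f$ with $R^2f=\lambda f$, $\lambda\neq1$, and with compact spectral support for $\ln a$ and $\ln d$. Put $g=\Theta af$, so that $R^2g=\lambda g$. In (\ref{exchange}) choose $\eta_+=S_+f=d^{-1}g$ and $\eta_-=df$. Then $S_+\eta_+=f$ and $S_-\eta_-=\lambda g$, so
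$$
\la f,Cd\,f\ra=\overline\lambda\,\la g,Cd^{-1}g\ra\,.
$$
Both inner products are non-negative, while $|\lambda|=1$ and $\lambda\neq1$. Hence both vanish, and $Cd^{1/2}f=0$. The vectors $d^{1/2}f$ are dense in the eigenspace. Therefore $C$ vanishes on $\HZ^\perp$.

This proves (\ref{null}) with $X_n$ in place of $X$. To remove $n$, put $D_n=A-b_n^*Ab_n$, which tends strongly to zero. Then
$$
\sigma\big(X(D_n)^*X(D_n)\big)\leq\phi\big(E_+(D_n^*D_n)\big)\to0\,,
$$
and (\ref{null}) follows by the triangle inequality.

\subsection{Return to finite distances.}
It remains to exclude that $X(A)$ is non-zero but invisible at short distances. Let $z(J)\in\cC(J)$ be the smallest projection with $X(A)z(J)=X(A)$ for all $A\in\cN(I\times J)$. It is the supremum of the support projections of the operators $X(A)^*X(A)$. Since $\sigma$ is normal, (\ref{null}) gives
$$
\sigma\big(z(J)\big)=0\,.
$$

The projections $z(J)$ increase with $J$ and are M\"obius covariant. We claim that they are in fact independent of $J$. Let $J=(v_1,v_2)$, and choose a compactly supported $\xi\geq0$ which equals $(v-v_1)^2$ near $[v_1,v_2]$. Its flow is implemented by a unitary group $V(s)$ with semibounded generator. For $s\leq0$ the flow acts on $J$ as a M\"obius map onto $(v_1,v_s)$, and $v_s\downarrow v_1$ as $s\to-\infty$. Hence
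$$
V(s)\,z(J)\,V(s)^*=z\big((v_1,v_s)\big)\leq z(J)\qquad(s\leq0)\,.
$$
Thus $(1-z(J))V(s)z(J)$ vanishes on a half-line. It is the boundary value of a function analytic in a half-plane, so it vanishes for all $s$. Therefore $z(J)$ commutes with $V(s)$, and $z((v_1,v_s))=z(J)$. The same argument moves the other endpoint, which proves the claim.

Call the common projection $z$. Then $z_{r,x}=z$ for all $r$ and $x$, so $\sigma_\epsilon(z)=\la\psi,z\psi\ra$ for every $\epsilon$. Letting $\epsilon\to0$ gives $z\psi=0$. For $A\in\cN(I\times J)$ we conclude that
$$
\phi(A)=\la\psi,X(A)z\psi\ra=0\,.
$$
This completes the proof of (\ref{decay}).

\subsection{The stationary state.}
Assume now (G) and clustering, and let $\phi$ be any limit point as in Sec.~\ref{infinity}. For $A\in\cB(O)$, the vector $(A-E(A))\Omega=(1-Q)A\Omega$ is orthogonal to $\HZ$. By (\ref{decay}), $\phi=\phi\circ E$.

For $A_+\in\cA_+(I)$ and $A_-\in\cA_-(J)$, the map $\tau_s$ fixes $A_-$ and acts on $A_+$ as a space translation. By clustering,
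$$
\phi(A_+A_-)=\lim_{s\to\infty}\omega\big(\tau_s(A_+)A_-\big)=\omega(A_+)\,\omega(A_-)\,.
$$
Since $\phi$ is normal, it equals $\omega_+\otimes\omega_-$ on all of $\cA(O)$. So $\omega_{GGE}$ is the only limit point. By Sec.~\ref{compact} the convergence holds in norm, and (\ref{GGE}) is proved.

The thermal state also has the form (\ref{GGE}), because the vacuum does and $E$ commutes with diffeomorphisms. It follows that \emph{a quench thermalizes if and only if its two chiral restrictions are already thermal at $t=0$}. This is the special feature of the CC states.

\subsubsection{Examples.}
Condition (G) is checked from the list of conformal weights. It holds for the Ising, tricritical Ising and three-state Potts models, and for $SU(2)_1$, which describes the Heisenberg chain. It holds for the compact boson at all but countably many radii, since for each $(n,m)\neq(0,0)$ the weight $\frac12(n/r+mr/2)^2$ is an integer for only countably many radii $r$. It also holds for any irrational CFT whose non-vacuum Virasoro primaries have non-integer weights.

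The Ising quench from a state with a longitudinal field was treated in \cite{Cardy} for small field. By (\ref{GGE}), any such state which clusters and has finite energy density relaxes to a state fixed by its initial $T$ and $\overline T$ correlations, whatever the size of the field. In particular the ${\mathbb Z}_2$ symmetry is restored on every interval in trace norm.

To see that (G) cannot be dropped, take the currents $j,\bar j$ of a free boson and keep only the observables which are even under $(j,\bar j)\to(-j,-\bar j)$. The chiral observables of this net are even in $j$ and $\bar j$ separately. The operator $j\bar j$, of weights $(1,1)$, therefore violates (G). Shift the vacuum by $j\to j+\mu$ and $\bar j\to\bar j\pm\mu$. The two resulting states are stationary, translation invariant and clustering, and have finite energy density. They have the same chiral restrictions, but $\la j\bar j\ra=\pm\mu^2$. So no formula involving only $\omega_\pm$ can hold. This is a continuum analogue of the semilocal charges of \cite{FMZ}.

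\section{Energy eigenstates}\label{sec4}
\subsection{Reduced density matrix.}
The CFT on a ring of length $L$ acts on the same Hilbert space $\cH$. Its observables in a diamond $O\subset(-L/2,L/2)^2$ are the images of $\cB(O)$ under $u\mapsto\tan(\pi u/L)$, $v\mapsto\tan(\pi v/L)$. Translations of $u$ and $v$ become the rotations generated by $L_0$ and $\overline L_0$.

A joint eigenvector with eigenvalues $(h,\bar h)$ thus defines a state $\omega^L$ on these diamonds. It is invariant under both translations, as long as they keep $O$ inside $(-L/2,L/2)^2$. It satisfies
$$
\omega^L\big(T(\xi)\big)=\frac{2\pi}{L^2}\Big(h-\frac c{24}\Big)\int\xi\,du\,,
$$
and similarly for $\overline T$.

Take any sequence of such states with $L\to\infty$ and $(h+\bar h)/L^2$ bounded. By Sec.~\ref{compact} and a diagonal argument, a subsequence converges in norm on every $\cB(O)$ to a state $\omega$. This state is stationary and translation invariant, and it has finite energy density by lower semicontinuity. By (\ref{decay}) it vanishes on every $\cN(O)$.

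Under (G) this means $\omega=\omega\circ E$. Along the subsequence, therefore,
$$
\|\omega^L-\omega^L\circ E\|_O\leq2\|\omega^L-\omega\|_O\to0\,.
$$
The original sequence was arbitrary, so (\ref{ETH}) holds uniformly, with no exceptional eigenstates.

If the chiral algebra is just the Virasoro algebra and the eigenstate is primary, then $\omega^L\circ E$ depends on the eigenstate only through $h$ and $\bar h$. It is the identity block of \cite{LDL}, now obtained without assuming eigenstate thermalization.

\subsection{One-point functions.}
Under (G), the same conclusions hold for unbounded fields whose fluctuations stay bounded. Let $\Phi$ be a self-adjoint operator affiliated with $\cB(O)$, with $\Omega$ in its domain and $\Phi\Omega\perp\HZ$. An example is a smeared primary field of non-integer weight. Let $\varphi_k$ be a sequence of late-time states or of eigenstates as above, and suppose that $\varphi_k(\Phi^2)$ is bounded. We show that $\varphi_k(\Phi)\to0$.

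Pass to a subsequence with norm limit $\phi=\phi\circ E$. By uniform integrability, $\varphi_k(\Phi)\to\phi(\Phi)$ and $\phi(\Phi^2)<\infty$. Let $\Xi$ be the cone vector of $\phi$, and let $\Phi_n$ be the spectral truncations of $\Phi$. The sequence $E(\Phi_n)\Xi$ is Cauchy, because $\|E(A)\Xi\|^2\leq\phi(A^*A)$. For $A'$ in the commutant of $\cB(O)$,
$$
\la A'\Omega,E(\Phi_n)\Xi\ra=\la A'Q\Phi_n\Omega,\Xi\ra\to0\,.
$$
Hence $E(\Phi_n)\Xi\to0$, and $\phi(\Phi)=\lim_n\phi(E(\Phi_n))=0$. This is the vanishing asked for in \cite{DP}, subject to (G) and the stated bound on the variance.

\section{Discussion.}\label{sec5}
For CC states we have replaced the overlap estimate of \cite{Cardy} by a trace-norm bound with an explicit constant and the exact rate. For general states we have shown that relaxation needs neither perturbation theory, nor solvability, nor an assumption of chaos. It follows from locality, positivity of energy and the presence of non-integer weights.

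Under (G), the stationary state is specified by all correlation functions of the local conserved densities. In this sense it is the non-Abelian GGE proposed in \cite{Cardy}, and it is complete for irrational theories too. We do not claim that it has an exponential form, or that the commuting KdV charges suffice to determine it. Any effect of parafermionic charges is already recorded in $\omega_\pm$. The only further operators which can retain memory are non-chiral ones of integer weight, and our example shows that they sometimes do.

Several limitations remain. The proof of (\ref{GGE}) uses compactness and gives no rate; since clustering may be arbitrarily slow, a rate would require further assumptions. Finite energy density excludes those sudden quenches whose injected energy is ultraviolet divergent, unless they are first smoothed. When (G) fails, (\ref{decay}) still holds, but we have not determined the stationary state. Finally, the argument uses the exactly linear dispersion of the CFT, and so says nothing about the irrelevant perturbations of the hamiltonian which were also considered in \cite{Cardy}.

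\end{document}
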